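\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\II}{\mathrm{II}}
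\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}

\title{Effective dynamics and coarse-graining error for the Langevin equation with nonlinear reaction coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the effective dynamics of the underdamped Langevin equation along a nonlinear, manifold-valued reaction coordinate, when the scale separation comes from a stiff potential. At fixed friction and temperature, the reaction coordinate and its velocity converge to components of a Markov process that also carries the energies of the fast vibrations. For real-analytic stiff potentials no gap or non-resonance condition is needed, and the error is bounded in total variation by a power of the scale parameter, uniformly in time. The additional variables cannot be dropped. The Langevin equation with the Fixman potential is the limit if and only if the vibrational frequencies are constant. In all other cases no linear choice of coarse-grained momentum, and no Markov model on the reduced phase space, is asymptotically correct. We also show that the stiff limit and the overdamped limit commute.
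\end{abstract}

\tableofcontents

\section{Introduction}

A molecular model has stiff degrees of freedom, such as bond lengths, and soft ones, such as torsion angles. Usually only the soft ones are of interest, and one would like to replace the full model by a smaller Markov process with a known error. Legoll and Leli\`evre \cite{LL} constructed such a process by averaging coefficients over the level sets of a reaction coordinate, and bounded its error for the overdamped Langevin equation. In the overdamped case the theory now covers nonlinear, vector-valued reaction coordinates \cite{DLPSS,LZ}.

Much less is known for the Langevin equation with inertia. Duong, Lamacz, Peletier, Schlichting and Sharma \cite{DLPSS} proved error estimates for \emph{affine} reaction coordinates. They asked which coarse-grained momentum should accompany a nonlinear reaction coordinate, how to treat manifold-valued ones, and whether coarse-graining then commutes with the overdamped limit. Closed equations for a position and a momentum have since been derived by projection and studied \cite{Nat,Bl}, but to our knowledge they have not been shown to approximate the full dynamics. The underlying singular limit has been analysed by formal expansions \cite{Re}, and rigorously for affine constraints \cite{HNS}.

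We answer these questions for stiff potentials with a compact manifold of minima. The obstruction turns out not to lie in the choice of momentum. A fast vibration forgets its phase quickly, but it exchanges energy with the heat bath on the same time scale as the slow variables, and this energy exerts a force on them.

\subsection{The central question}

Consider the Langevin equation in $\R^d\times\R^d$,
\begin{equation}\label{eq:L}
dQ_t=P_t\,dt,\qquad dP_t=-\nabla V^\eps(Q_t)\,dt-\gamma P_t\,dt+\sqrt{2\gamma\beta^{-1}}\,dW_t,\qquad V^\eps=V+\eps^{-2}U,
\end{equation}
with $\beta,\gamma>0$. Its Hamiltonian is $H^\eps=\frac12|p|^2+V^\eps(q)$ and its Gibbs measure is $\mu^\eps\propto e^{-\beta H^\eps}dq\,dp$.

\begin{assume}\label{ass:U}
The functions $U,V\in C^\infty(\R^d)$ are non-negative, and $U(q)\ge c|q|$ for large $|q|$ and some $c>0$. The set $M=\{U=0\}$ is a compact connected submanifold of dimension $k$, $1\le k<d$. For $z\in M$, the restriction $K(z)$ of $D^2U(z)$ to the normal space $N_zM$ is positive definite.
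\end{assume}

Put $n=d-k$ and $\Omega=K^{1/2}$, and let $\sT_z,\sN_z$ be the orthogonal projections onto $T_zM,N_zM$. A \emph{reaction coordinate} is a smooth map $\xi$ from a neighbourhood of $M$ to $M$ with $\xi(z)=z$ and $D\xi(z)=\sT_z$ for $z\in M$. The nearest-point projection is an example. So is any smooth retraction with $D\xi\nabla U=0$, which is the scale-separation condition of \cite[Section 4]{DLPSS}. On a thin tubular neighbourhood $\cN$ of $M$ we define
\[
\Xi(q,p)=(\xi(q),D\xi(q)p)\in TM .
\]
For $q\notin\cN$ we let $\xi$ and $\Xi$ be constant. The \emph{coarse-grained dynamics} is $\hat\rho_t=\mathrm{law}(\Xi(Q_t,P_t))$. Our question is the following.

\medskip
\emph{Which Markov process describes $\hat\rho_t$ for small $\eps$, with what error, and can this process be chosen to live on $TM$?}

\subsection{The effective dynamics}

Write $q\in\cN$ as $q=z+y$ with $z\in M$ and $y\in N_zM$, and set
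\begin{equation}\label{eq:Phi}
\Phi^\eps(q,p)=(z,v,a),\qquad v=\sT_zp,\quad a=x+iu,\quad x=\eps^{-1}\Omega(z)y,\quad u=\sN_zp .
\end{equation}
This is a diffeomorphism of $\cN\times\R^d$ onto an open subset of the vector bundle $\cE=TM\oplus(NM\otimes\mathbb C)$. The frequencies of the vibrations are $\eps^{-1}$ times the eigenvalues of $\Omega$. They may cross and resonate.

\begin{assume}\label{ass:S}
There is a closed set $\Gamma\subset M$ with $\mathcal H^{k-1}(\Gamma)=0$ such that every point of $M\setminus\Gamma$ has a connected neighbourhood on which the following holds. We have $\Omega=\sum_{j=1}^m\omega_j\Pi_j$, with smooth functions $\omega_j$, no two identical, and smooth mutually orthogonal projections $\Pi_j$ of rank $n_j\geq1$. For each $\ell\in\mathbb Z^m$ with $|\ell|_1\le3$, the function $\ell\cdot\omega$ either vanishes identically, in which case we call $\ell$ \emph{persistent}, or is non-zero almost everywhere.
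\end{assume}

This assumption holds \emph{automatically} if $U$ is real-analytic near $M$ (Proposition~\ref{prop:analytic}), and in that case we always use the set $\Gamma$ constructed there. Since the $\omega_j$ are almost everywhere distinct, the decomposition is locally unique up to relabelling. None of the formulas below depends on the labels. We write $\cE'$ for the part of $\cE$ over $M\setminus\Gamma$, and give $\Phi^\eps$ a constant value in $\cE'$ when $q\notin\cN$.

Let $a_j=\Pi_ja$, and let $E_j=\frac12|a_j|^2$ be the energy of the $j$-th vibration. In the cubic form
\[
\kappa(z,x)=\tfrac16D^3U(z)[\Omega^{-1}x,\Omega^{-1}x,\Omega^{-1}x]
\]
insert $x=\frac12\sum_j(a_j+\bar a_j)$. Let $\kappa_{\rm res}(z,a)$ collect the terms in $(a_j,\bar a_l,\bar a_r)$ and $(\bar a_j,a_l,a_r)$ for which $\omega_j-\omega_l-\omega_r$ vanishes identically. The \emph{effective dynamics} is the process $X_t=(z_t,v_t,a_t)$ in $\cE'$ that solves
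\begin{equation}\label{eq:eff}
\begin{aligned}
dz&=v\,dt,\\
Dv&=-\Big(\nabla V+\sum_jE_j\nabla\log\omega_j+\gamma v\Big)dt+\sqrt{2\gamma\beta^{-1}}\,\sT_z\,dW,\\
\tilde Da&=\Big(\frac12\sum_j(v\cdot\nabla\log\omega_j)\,a_j-\frac\gamma2a-i\Omega\nabla_a\kappa_{\rm res}\Big)dt+\sqrt{\gamma\beta^{-1}}\,\sN_z\,dB .
\end{aligned}
\end{equation}
Here gradients in $z$ are taken along $M$, $\nabla_a=\nabla_x+i\nabla_u$, $Dv=\sT_z\,dv$ and $\tilde Da=\sum_j\Pi_j\,d(\Pi_ja)$. The process $B$ is a standard Brownian motion in $\mathbb C^d=\R^{2d}$, independent of $W$. If $\kappa_{\rm res}=0$, the last line can be replaced by
\begin{equation}\label{eq:energies}
dE_j=E_j\,v\cdot\nabla\log\omega_j\,dt-\gamma\big(E_j-n_j\beta^{-1}\big)dt+\sqrt{2\gamma\beta^{-1}E_j}\,dB_j ,
\end{equation}
with independent scalar Brownian motions $B_j$. We write $\eta_t=\mathrm{law}(z_t,v_t)$. The invariant probability measure of \eqref{eq:eff} is
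\begin{equation}\label{eq:mu}
\mu\propto e^{-\beta H}(\det\Omega)^{-1}dz\,dv\,da,\qquad H=V(z)+\tfrac12|v|^2+\tfrac12|a|^2 .
\end{equation}
We denote its marginals on $TM$ and $M$ by $\hat\mu$ and $\nu$. Thus $\nu\propto e^{-\beta F}dz$, where $F=V+\beta^{-1}\log\det\Omega$ is $V$ corrected by the Fixman potential \cite{Fi}.

\subsection{Main results}

Assumptions~\ref{ass:U} and~\ref{ass:S} are in force throughout. We use $\|\rho\|_\TV=\sup_{|\varphi|\le1}\int\varphi\,d\rho$, and $\Ent$ denotes relative entropy. The first result allows every initial point away from $\Gamma$.

\begin{theorem}[Convergence]\label{thm:conv}
Equation \eqref{eq:eff} has a unique global solution from every point of $\cE'$. Suppose that $(Q_0,P_0)\in\cN\times\R^d$ is deterministic and that $\Phi^\eps(Q_0,P_0)\to X_0\in\cE'$ as $\eps\to0$. Then $\Xi(Q_t,P_t)$, stopped when $Q$ leaves $\cN$, converges in law to $(z_t,v_t)$ in $C([0,T];TM)$ for every $T$. Moreover $\|\hat\rho_t-\eta_t\|_\TV\to0$ for every $t>0$.
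\end{theorem}

The vibrational energies converge as well (Proposition~\ref{prop:semigroup}). The second result bounds the error on the whole time axis.

\begin{theorem}[Error estimates]\label{thm:error}
Start \eqref{eq:L} from a law $\rho_0=f_0\mu^\eps$, and start \eqref{eq:eff} from $\Phi^\eps_\#\rho_0$.
\begin{enumerate}[(a)]
\item For all $t_0>0$ and $m_0<\infty$,
\[
\lim_{\eps\to0}\ \sup_{\Ent(\rho_0|\mu^\eps)\le m_0}\ \sup_{t\ge t_0}\|\hat\rho_t-\eta_t\|_\TV=0 .
\]
\item If $U$ is real-analytic near $M$, there are $C,\theta>0$ such that for all small $\eps$ and all $f_0$,
\[
\sup_{t\ge\eps^\theta}\|\hat\rho_t-\eta_t\|_\TV\le C\eps^\theta\|f_0\|_{L^2(\mu^\eps)} .
\]
\item Suppose that $\Gamma=\emptyset$ and that $\ell\cdot\omega$ has no zeros for non-persistent $\ell$ with $|\ell|_1\le 3$. If $\varphi\in C^\infty(TM)$ is bounded together with all its derivatives, then for all small $\eps$ and all $f_0$,
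\[
\sup_{t\ge0}\Big|\int\varphi\,d(\hat\rho_t-\eta_t)\Big|\le C_\varphi\,\eps\,\|f_0\|_{L^2(\mu^\eps)} .
\]
\end{enumerate}
\end{theorem}

Closing \eqref{eq:eff} by conditional expectation, in the manner of \cite{LL,DLPSS}, replaces $E_j$ by its mean $n_j\beta^{-1}$. The result is the Langevin equation on $M$ with the Fixman potential,
\begin{equation}\label{eq:fixman}
dz=v\,dt,\qquad Dv=-(\nabla F+\gamma v)\,dt+\sqrt{2\gamma\beta^{-1}}\,\sT_z\,dW .
\end{equation}
Whether this closure, or any other, is valid is decided by the number
\[
\cG=\int_M\sum_jn_j|\nabla\log\omega_j|^2\,d\nu ,
\]
which vanishes exactly when the spectrum of $\Omega(z)$ does not depend on $z$.

\begin{theorem}[Closure]\label{thm:closure}
If $\cG=0$, then $(z_t,v_t)$ solves \eqref{eq:fixman}. If $\cG>0$, the following two statements hold.
\begin{enumerate}[(a)]
\item Let $B^\eps(q)$ be any measurable family of $k\times d$ matrices of rank $k$. There are $t,c>0$, a sequence $\eps\to0$ and initial laws $\rho_0\le2\mu^\eps$ such that $(Q_0,B^\eps(Q_0)P_0)$ has the same law under $\rho_0$ as under $\mu^\eps$, while the two resulting laws of $\xi(Q_t)$ are at total variation distance at least $c$.
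\item There is no family of Markov transition semigroups $(T^\eps_t)$ on $TM$ such that $\|\hat\rho_t-\hat\rho_0T^\eps_t\|_\TV\to0$ for all $t>0$ and all initial laws $\rho_0\propto(f\circ\Xi)\mu^\eps$ with $f$ positive, bounded and continuous.
\end{enumerate}
\end{theorem}

Part (a) excludes every model, Markovian or not, that is initialised from the positions and from $k$ momenta linear in $p$. In particular, the affine estimates of \cite{DLPSS}, which make the error small for all initial data of bounded entropy, have no analogue in this setting when $\cG>0$. Part (b) shows that preparing the unresolved variables in equilibrium does not rescue a Markov closure.

The Fixman potential does reappear at high friction. Let $\cL=\beta^{-1}\Delta_M-\nabla F\cdot\nabla$.

\begin{theorem}[Overdamped limit]\label{thm:od}
Let $h\in C^\infty(M)$. There is $C_h$ such that for all small $\eps$, all $\gamma\ge1$, all $t\ge0$ and all initial laws $f_0\mu^\eps$,
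\[
\big|\E\,h(\xi(Q_{\gamma t}))-\E\,(e^{t\cL}h)(\xi(Q_0))\big|\le C_h(\eps+\gamma^{-1})\|f_0\|_{L^2(\mu^\eps)} .
\]
Assumption~\ref{ass:S} is not needed for this statement.
\end{theorem}

The limits $\eps\to0$ and $\gamma\to\infty$ can therefore be taken in either order, or jointly. By Theorem~\ref{thm:error}(a), the overdamped limit of \eqref{eq:eff} is generated by $\cL$, which is also the stiff limit of the overdamped equation \cite{Ka,CLV}.

\begin{example}
Take three atoms $r_0,r_1,r_2$ of unit mass in the plane, remove the centre of mass, and let $U=\frac12\sum_{i=1,2}(|r_i-r_0|-1)^2$, smoothed near collisions. Then $M$ is a two-torus. If $\vartheta$ is the bond angle, the Gram matrix of the gradients of the two bond lengths has diagonal entries $2$ and off-diagonal entries $\cos\vartheta$. Hence $\omega_\pm^2=2\pm\cos\vartheta$. The frequencies cross at $\vartheta=\pm\pi/2$, so even this molecule violates a gap condition. Theorem~\ref{thm:error}(b) applies with two additional variables $E_\pm$. Since $\cG>0$, the closure \eqref{eq:fixman} is incorrect for every $\gamma$.
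\end{example}

\subsection{Central ingredients of the proofs}

\emph{Averaging.} We compare the two generators by a perturbed test function \cite{PSV}, with regularised small denominators. We write the averaged equation for complex amplitudes rather than energies, an idea used by Kuksin \cite{Ku} for damped-driven integrable systems. This keeps the noise non-degenerate and accommodates persistent resonances.

\emph{Crossings and resonances.} At bounded energy the force on $(z,v)$ is bounded uniformly in $\eps$, even near $\Gamma$. By Girsanov's theorem the motion is then comparable to a free Langevin motion on $M$. The latter spends no time on resonances and never meets $\Gamma$, by an avoidance argument going back to Aizenman \cite{Ai}.

\emph{Strong norms and long times.} We upgrade weak convergence to total variation by freezing coefficients over short times, in the spirit of Fournier and Printems \cite{FP}. Uniformity in time needs only the contractivity of \eqref{eq:L} and the hypocoercivity of \eqref{eq:eff}. We obtain the latter by the method of \cite{DMS}.

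\subsection{Novelties}

\begin{enumerate}
\item \emph{Compared with the coarse-graining literature.} Theorem~\ref{thm:error} gives error estimates for Langevin dynamics with nonlinear, manifold-valued reaction coordinates of any dimension and codimension. Unlike the affine estimates in \cite{DLPSS}, they do not grow with time. Theorem~\ref{thm:closure} shows that the state space must be enlarged, and exactly when.

\item \emph{Compared with work on stiff Langevin equations.} The closest earlier work is by Reich \cite{Re}. He used action-angle variables and formal expansions to derive a correcting force, which is of Rubin--Ungar type for weak thermal coupling and of Fixman type for strong coupling. We claim no priority for this picture or for the form of \eqref{eq:energies}. Hartmann, Neureither and Sharma \cite{HNS} prove quantitative results for affine constraints, where the frequencies are constant, and recall the conjecture that the limit is in general governed by the Fixman potential. We prove the limit on curved manifolds and determine when that conjecture holds.

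\item \emph{Compared with Hamiltonian mechanics.} Without a heat bath, the limit was found by Rubin and Ungar \cite{RU}, Takens \cite{Ta} and Bornemann \cite{Bo}. Their results in higher codimension need a smooth spectral decomposition and a condition on resonances along the trajectory. Takens showed that otherwise the limit need not be unique. With a heat bath, every analytic $U$ has a unique limit from every point of $\cE'$.
\end{enumerate}

\subsection{Outline}

Section~\ref{s:eff} derives and studies the effective dynamics. Theorems~\ref{thm:conv}, \ref{thm:error}, \ref{thm:closure} and~\ref{thm:od} are proved in Sections~\ref{s:conv}, \ref{s:error}, \ref{s:closure} and~\ref{s:od}. Section~\ref{s:disc} discusses limitations, and Appendix~\ref{app} treats analytic potentials.

\section{Effective dynamics}\label{s:eff}

The constants $c,C,N$ may change from line to line. They depend on $U,V,\xi,\beta,\gamma$ but not on $\eps$, which is always small. Let $L^\eps,S^\eps_t$ be the generator and semigroup of \eqref{eq:L}, and $L,S_t$ those of \eqref{eq:eff}. Put $X^\eps_t=(z^\eps_t,v^\eps_t,a^\eps_t)=\Phi^\eps(Q_t,P_t)$. Functions on $TM$ or $M$ are regarded as functions on $\cE$, and functions on $\cE'$ are extended by zero. The $C^r$ norms on $TM$ are those of restrictions from $\R^{2d}$.

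\subsection{Setup of the system}

We take $\cN$ so thin that on its closure $\xi$ is a submersion and $c|y|^2\le U\le C|y|^2$. Then $1+H^\eps$ and $1+H\circ\Phi^\eps$ are comparable for $q\in\cN$, while $H^\eps\ge c\eps^{-2}$ for $q\notin\cN$. Since $D\xi(z)=\sT_z$, it follows that
\begin{equation}\label{eq:XiPhi}
|\varphi\circ\Xi-\varphi\circ\Phi^\eps|\le C\eps\|\varphi\|_{C^1}(1+H^\eps)\qquad\text{for }\varphi\in C^1_b(TM).
\end{equation}
We have $L^\eps H^\eps=-\gamma|p|^2+\gamma d\beta^{-1}\le C$. Hence \eqref{eq:L} does not explode, and
\begin{equation}\label{eq:max}
\Prob\Big(\sup_{s\le t}H^\eps(Q_s,P_s)\geq R\Big)\le R^{-1}\big(\E H^\eps(Q_0,P_0)+Ct\big).
\end{equation}
The measure $\mu^\eps$ is invariant, so $S^\eps_t$ is a contraction on each $L^p(\mu^\eps)$.

Let $\Lambda_y$ be the shape operator of $M$ in the normal direction $y$, and let $\II$ be the second fundamental form. Taylor's formula gives
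\begin{equation}\label{eq:taylor}
U(z+y)=\tfrac12y\cdot K(z)y+\tfrac16D^3U(z)[y,y,y]+O(|y|^4).
\end{equation}

\begin{lemma}\label{lem:gibbs}
We have $\|\Phi^\eps_\#\mu^\eps-\mu\|_\TV\le C\eps$ and $\int e^{\beta H^\eps/2}d\mu^\eps\le C$. The image under $\Phi^\eps$ of the restriction of $\mu^\eps$ to $\cN\times\R^d$ has a density bounded by $Ce^{-c(|v|^2+|a|^2)}$.
\end{lemma}

\begin{proof}
On $\cN$ we have $dq\,dp=\eps^n\det(I-\Lambda_y)(\det\Omega)^{-1}dz\,dv\,da$ with $y=\eps\Omega^{-1}x$. By \eqref{eq:taylor}, $|H^\eps-H|\le C\eps(1+|x|^3)$, and both $H^\eps$ and $H$ are at least $c(|v|^2+|a|^2)$. So after division by $\eps^n$, the unnormalised density differs from that in \eqref{eq:mu} by at most $C\eps e^{-c(|v|^2+|a|^2)}$. The region $q\notin\cN$ contributes $O(e^{-c/\eps^2})$, and so does the part of $\cE$ outside the image of $\cN\times\R^d$. This proves the first and last claims. The same computation with $\beta/2$ in place of $\beta$ proves the second.
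\end{proof}

Let $D$ denote the covariant differential in $TM$ or $NM$, that is, the ordinary differential followed by $\sT_z$ or $\sN_z$. The identities $q=z+y$ and $p=v+u$ give
\[
\dot z=(I-\Lambda_y)^{-1}v,\qquad Dy=u\,dt,\qquad Dv=\sT_z\,dp+\Lambda_u\dot z\,dt,\qquad Du=\sN_z\,dp-\II(\dot z,v)\,dt .
\]
There are no It\^o corrections, because $z$ is differentiable in time. Inserting \eqref{eq:L} and \eqref{eq:taylor}, we find that $X^\eps$ satisfies
\begin{equation}\label{eq:coords}
\begin{aligned}
dz&=(v+O(\eps))\,dt,\\
Dv&=\big(-\sT_z\nabla V-\tfrac12\Omega^{-1}x\cdot(\nabla K)\Omega^{-1}x+\Lambda_uv-\gamma v+O(\eps)\big)dt+\sqrt{2\gamma\beta^{-1}}\,\sT_z\,dW,\\
Dx&=\big(\eps^{-1}\Omega u+(\nabla_v\Omega)\Omega^{-1}x+O(\eps)\big)dt,\\
Du&=\big(-\eps^{-1}\Omega x-\Omega\nabla_x\kappa-\sN_z\nabla V-\II(v,v)-\gamma u+O(\eps)\big)dt+\sqrt{2\gamma\beta^{-1}}\,\sN_z\,dW,
\end{aligned}
\end{equation}
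as long as $Q\in\cN$. Here $\nabla V$ is the gradient in $\R^d$ at $z$, $\nabla_v\Omega$ is the covariant derivative of $\Omega$ in the direction $v$, and each $O(\eps)$ is bounded by $C\eps(1+|v|+|a|)^3$. In these coordinates, therefore,
\begin{equation}\label{eq:expansion}
L^\eps=\eps^{-1}\cA+\cB+\eps\mathcal R^\eps .
\end{equation}
The vector field $\cA$ generates $\dot a=-i\Omega(z)a$, the operator $\cB$ does not depend on $\eps$, and $\mathcal R^\eps$ is a vector field whose coefficients are polynomially bounded uniformly in $\eps$.

\subsection{Averaging the generator}

Work over a neighbourhood as in Assumption~\ref{ass:S}, in an orthonormal frame of $NM$ adapted to the $\Pi_j$. For $\vartheta\in\R^m$ let $R_\vartheta(z,v,a)=(z,v,\sum_je^{-i\vartheta_j}a_j)$. By \eqref{eq:coords}, the coefficients of $\cB$ have degree at most two in $(a,\bar a)$, and its second-order coefficients do not depend on $a$. Hence
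\[
\cB=\sum_{|\ell|_1\le3}\cB_\ell,\qquad\text{where}\qquad(\cB_\ell g)\circ R_\vartheta=e^{i\ell\cdot\vartheta}\,\cB_\ell(g\circ R_\vartheta).
\]
Let $\mathbb G\subset\R^m$ be the subspace orthogonal to all persistent $\ell$. We call a function $g$ on $\cE'$ \emph{slow} if locally $g\circ R_\vartheta=g$ for all $\vartheta\in\mathbb G$. Functions of $(z,v)$ are slow, and so are the $E_j$ where they are defined. The flow of $\cA$ over the point $z$ is $R_{s\omega(z)}$, and $\omega(z)\in\mathbb G$. Thus for smooth slow $g$,
\begin{equation}\label{eq:homological}
\cA g=0,\qquad \cA\,\cB_\ell g=i(\ell\cdot\omega)\,\cB_\ell g .
\end{equation}

For a fibre variable $w$ write $\cO_w=\beta^{-1}\Delta_w-w\cdot\nabla_w$, and let $\cO=\cO_v+\frac12\cO_a$. We split $L=\cT+\gamma\cO$, where the vector field $\cT$ is obtained by putting $\gamma=0$ in \eqref{eq:eff}.

\begin{lemma}\label{lem:average}
We have $L=\sum_{\ell\text{ persistent}}\cB_\ell$. The vector field $\cT$ preserves $H$ and the measure $\mu$. The gradients $\nabla\log\omega_j$ are uniformly bounded on $M\setminus\Gamma$.
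\end{lemma}

\begin{proof}
Differentiating $\Omega\Pi_j=\omega_j\Pi_j$ gives
\begin{equation}\label{eq:HF}
\Pi_j(\nabla\Omega)\Pi_j=(\nabla\omega_j)\Pi_j,\qquad \Pi_j(\nabla K)\Pi_j=2\omega_j(\nabla\omega_j)\Pi_j .
\end{equation}
This proves the last claim, because $\Omega$ is smooth and positive definite on the compact manifold $M$.

The $\omega_j$ are positive and distinct, so a persistent $\ell\ne0$ has the form $\pm(e_j-e_l-e_r)$. We go through the terms of \eqref{eq:coords}.
\begin{itemize}
\item The terms $\Lambda_uv$, $\sN_z\nabla V$ and $\II(v,v)$ have only components $\ell=\pm e_j$, and drop out.
\item The quadratic force on $v$ has components $\ell=\pm e_j\pm e_l$. By \eqref{eq:HF} its component $\ell=0$ is $-\sum_jE_j\nabla\log\omega_j$.
\item The connection form of $NM$ acts on $a$ as a real matrix. Only its diagonal blocks survive, which turns $D$ into $\tilde D$.
\item The term $(\nabla_v\Omega)\Omega^{-1}x$ is real-linear in $a$. By \eqref{eq:HF} it leaves $\frac12\sum_j(v\cdot\nabla\log\omega_j)a_j$.
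\item The cubic force is $\dot a=-i\Omega\nabla_a\kappa$. The map $\kappa\mapsto-i\Omega\nabla_a\kappa$ commutes with $R_\vartheta$, so this term leaves $-i\Omega\nabla_a\kappa_{\rm res}$.
\item Friction and noise give $\gamma(\cO_v+\cO_u)$. We have $\cO_u=\frac12\cO_a+\frac12(\cO_u-\cO_x)$, and the last term has only components $\ell=\pm2e_j$.
\end{itemize}
The surviving terms make up $L$.

The resonant force preserves $|a|^2$ because $\cA\kappa_{\rm res}=0$, and it is divergence-free because $\Omega$ is symmetric. The connection $\tilde D$ is metric. The two remaining terms containing $\nabla\log\omega_j$ cancel in $\cT H$, so $\cT H=0$. The divergence of $\cT$ with respect to $dz\,dv\,da$ is $\sum_jn_j\,v\cdot\nabla\log\omega_j=\cT\log\det\Omega$. Hence $\cT$ preserves $\mu$.
\end{proof}

\subsection{Well-posedness and ergodicity}

Since $\mathcal H^{k-1}(\Gamma)=0$, we can cover $\Gamma$ by finitely many balls with $\sum r_i^{k-1}$ as small as we like. Multiplying cut-offs for these balls gives smooth functions $\chi_l:M\to[0,1]$ which vanish near $\Gamma$ and satisfy
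\begin{equation}\label{eq:cutoff}
\|1-\chi_l\|_{L^1(M)}+\|\nabla\chi_l\|_{L^1(M)}\to0\qquad\text{as }l\to\infty .
\end{equation}

\begin{lemma}\label{lem:girsanov}
Let $(z_t,v_t)$ start from a fixed point with $z_0\notin\Gamma$ and solve
\begin{equation}\label{eq:free}
dz=v\,dt,\qquad Dv=(\sT_zb_t-\gamma v)\,dt+\sqrt{2\gamma\beta^{-1}}\,\sT_z\,dW,
\end{equation}
where $b$ is progressively measurable and $|b|\le b_0$. Let $\Prob^0$ be the law for $b=0$. Then $\E\Psi\le C_{b_0,T}(\E^0\Psi^2)^{1/2}$ for every functional $\Psi\ge0$ of the path on $[0,T]$. Under $\Prob^0$, the law of $(z_t,v_t)$ has a density for every $t>0$, and almost surely $z$ never meets $\Gamma$.
\end{lemma}

\begin{proof}
The inequality follows from Girsanov's theorem and the Cauchy--Schwarz inequality. The density exists by H\"ormander's theorem \cite{Ho}. Now start the free process from its invariant law, which is proportional to $e^{-\beta|v|^2/2}dz\,dv$. The probability that it meets $\Gamma$ before time $T$ is at most
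\[
\E\Big[1-\chi_l(z_0)+\int_0^T|v_t|\,|\nabla\chi_l(z_t)|\,dt\Big],
\]
which tends to zero by \eqref{eq:cutoff}. So $\Gamma$ is avoided from almost every starting point. The Markov property and the existence of densities show that, from any starting point, it is avoided at all positive times.
\end{proof}

\begin{prop}\label{prop:eff}
\begin{enumerate}[(i)]
\item Equation \eqref{eq:eff} has a unique global solution from every point of $\cE'$. The analogue of \eqref{eq:max} holds, and $\E H(X_t)\le C+\E H(X_0)$ for all $t$.
\item For $\varphi\in C_b(\cE')$, the function $g_t=S_t\varphi$ is continuous on $[0,\infty)\times\cE'$. For $t>0$ it is smooth and solves $\partial_tg=Lg$. It is slow if $\varphi$ is slow.
\item The measure $\mu$ is invariant. Every polynomial $h$ in $v$ with coefficients in $C^\infty(M)$ lies in the $L^2(\mu)$-domains of $L$ and $L^*$, and $L^*h=(\gamma\cO-\cT)h$.
\item There is $\lambda>0$ such that $\|S_t\varphi\|_{L^2(\mu)}\le Ce^{-\lambda t}\|\varphi\|_{L^2(\mu)}$ whenever $\int\varphi\,d\mu=0$.
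\end{enumerate}
\end{prop}

\begin{proof}
(i) The coefficients are smooth on $\cE'$, so the solution exists and is unique until it leaves every compact set. Lemma~\ref{lem:average} gives $LH=\gamma\cO H\le C-\gamma H$. Hence $H$ does not explode and satisfies the stated bounds. While $H\le R$, the pair $(z,v)$ solves \eqref{eq:free} with a bounded $b$. By Lemma~\ref{lem:girsanov} it does not reach $\Gamma$.

(ii) Continuity and the backward equation, in the sense of distributions, are standard for a non-explosive equation with smooth coefficients. The noise spans the $(v,a)$-directions, and its brackets with the drift add the $z$-directions. So $g$ is smooth by H\"ormander's theorem. By Lemma~\ref{lem:average}, $L$ commutes locally with $R_\vartheta$ for $\vartheta\in\mathbb G$. If we continue $\vartheta$ along the path $z_t$, relabelling when we change neighbourhoods, then $R_\vartheta X_t$ is again a weak solution. Uniqueness in law shows that $g_t$ is slow.

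(iii) Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\zeta_l=\chi_l(z)\chi(H/l)\in C_c^\infty(\cE')$. By Lemma~\ref{lem:average}, the formal adjoint of $L$ is $\gamma\cO-\cT$. By \eqref{eq:cutoff}, $(\gamma\cO-\cT)(\zeta_lh)\to(\gamma\cO-\cT)h$ in $L^1(\mu)$. We test the backward equation against $\zeta_lh$ and use that $g$ is bounded. In the limit,
\[
\langle g_t,h\rangle-\langle\varphi,h\rangle=\int_0^t\langle g_s,(\gamma\cO-\cT)h\rangle\,ds .
\]
The choice $h=1$ gives invariance. Then $S_t$ is a strongly continuous contraction semigroup on $L^2(\mu)$, and the identity gives the claim on $L^*$. The claim on $L$ follows from It\^o's formula for the stationary process.

(iv) By density we may take $\varphi\in C_c^\infty(\cE')+\R$ with mean zero. Then $t\mapsto g_t$ is $C^1$ in $L^2(\mu)$. Let $\bar g=\E_\mu[g\,|\,z]$ and $g^\perp=g-\bar g$. Test the identity
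\[
(\partial_t-L)g^2=-\gamma\beta^{-1}(2|\nabla_vg|^2+|\nabla_ag|^2)
\]
against $\zeta_l$. Fatou's lemma and the Gaussian Poincar\'e inequality in $(v,a)$ give $\frac d{dt}\|g\|^2\le-\gamma\|g^\perp\|^2$.

Let $h_t$ be the mean-zero solution of $-\cL h_t=\bar g_t$ on $M$. The function $F$ is smooth on all of $M$, so $\|h\|_{H^2}\le C\|\bar g\|$. For a smooth function $h$ on $M$,
\[
\cT(v\cdot\nabla h)=\nabla^2h(v,v)-\Big(\nabla V+\sum_jE_j\nabla\log\omega_j\Big)\cdot\nabla h .
\]
This has norm at most $C\|h\|_{H^2}$, and its conditional expectation given $z$ is $\cL h$. Since $L^*$ is closed, (iii) extends to $h$ and $v\cdot\nabla h$ for $h\in H^2(M)$. Therefore
\[
\beta^{-1}\|\nabla\partial_th\|^2=\langle\partial_tg,\partial_th\rangle=-\langle g^\perp,v\cdot\nabla\partial_th\rangle,\qquad\text{so that}\qquad\|\nabla\partial_th\|\le C\|g^\perp\| .
\]
The quantity $I=\langle g,v\cdot\nabla h\rangle$ satisfies $|I|\le C\|g\|^2$ and
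\[
\dot I=-\langle g,\gamma v\cdot\nabla h+\cT(v\cdot\nabla h)\rangle+\langle g^\perp,v\cdot\nabla\partial_th\rangle\ge\tfrac12\|\bar g\|^2-C\|g^\perp\|^2 .
\]
For small $\delta>0$, the functional $\|g\|^2-\delta I$ is thus equivalent to $\|g\|^2$ and has derivative at most $-c\|g\|^2$.
\end{proof}

\section{Convergence to the effective dynamics}\label{s:conv}

\subsection{The corrector}

Let $g$ be a smooth slow solution of $\partial_tg=Lg$, and let $\sigma\in(0,1]$. With $\sum'$ denoting the sum over non-persistent $\ell$ with $|\ell|_1\le3$, define
\[
\psi={\sum}'\frac{i\,\ell\cdot\omega}{(\ell\cdot\omega)^2+\sigma^2}\,\cB_\ell g,\qquad r_\sigma(z)={\sum}'\frac{\sigma^2}{(\ell\cdot\omega)^2+\sigma^2}.
\]
The function $\psi$ is real and smooth, and it is globally defined over $M\setminus\Gamma$. The $r_\sigma$ are uniformly bounded and tend to zero almost everywhere as $\sigma\to0$. From \eqref{eq:expansion}, \eqref{eq:homological} and Lemma~\ref{lem:average} we obtain
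\begin{equation}\label{eq:residual}
(L^\eps-\partial_t)(g+\eps\psi)={\sum}'\frac{\sigma^2}{(\ell\cdot\omega)^2+\sigma^2}\,\cB_\ell g+\eps\Big[\mathcal R^\eps g+(\cB+\eps\mathcal R^\eps-\partial_t)\psi\Big].
\end{equation}

\begin{prop}\label{prop:semigroup}
Let $\varphi\in C_b(\cE')$ be slow. For initial data as in Theorem~\ref{thm:conv} and times $t_\eps\to t\geq0$, we have $\E\varphi(X^\eps_{t_\eps})\to S_t\varphi(X_0)$. In other words, $S^\eps_t(\varphi\circ\Phi^\eps)\circ(\Phi^\eps)^{-1}\to S_t\varphi$ locally uniformly on $[0,\infty)\times\cE'$.
\end{prop}

\begin{proof}
\emph{Step 1: localisation.} Fix $T>t$. Let $\tau$ be the exit time of $X^\eps$ from the compact set $\mathcal K=\{H\le R,\ \dist(z,\Gamma)\ge\delta\}$, and let $\tau_R\geq\tau$ be its exit time from $\{H\le R\}$. By \eqref{eq:max}, $\Prob(\tau_R\le T)\le C_T/R$.

Up to time $\tau_R$, the first two lines of \eqref{eq:coords} have the form \eqref{eq:free} with a drift $|b^\eps|\le C_R$, apart from the term $O(\eps)$ in $dz$. Let $(\tilde z,\tilde v)$ solve \eqref{eq:free} exactly, with drift $b^\eps1_{\{s<\tau_R\}}$, the same noise, and initial value $(z_0,v_0)$. Viewed in $\R^{2d}$, the two equations have locally Lipschitz coefficients that differ by $O(\eps)$. By Gronwall's lemma, the distance between their solutions tends to zero in probability, uniformly on $[0,T\wedge\tau_R]$. Lemma~\ref{lem:girsanov}, applied to $(\tilde z,\tilde v)$, gives
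\begin{align}
\limsup_{\eps\to0}\Prob(\tau\le T)&\le\frac{C_T}R+C_{R,T}\,\Prob^0\Big(\min_{s\le T}\dist(z_s,\Gamma)\le2\delta\Big)^{1/2},\label{eq:exit}\\
\limsup_{\eps\to0}\E\int_0^{T\wedge\tau}r_\sigma(z^\eps_s)\,ds&\le C_{R,T}\Big(\E^0\Big(\int_0^Tr_\sigma(z_s)\,ds\Big)^2\Big)^{1/2}.\label{eq:occupation}
\end{align}
By the same lemma, the right-hand side of \eqref{eq:exit} vanishes if first $\delta\to0$ and then $R\to\infty$. The right-hand side of \eqref{eq:occupation} vanishes as $\sigma\to0$.

\emph{Step 2: It\^o's formula.} Fix $s_0>0$ and put $g_s=S_{s+s_0}\varphi$. This function is slow, and it is smooth on $[0,T]\times\mathcal K$. There, \eqref{eq:residual} is bounded by $C'r_\sigma+C''\eps$, where neither constant depends on $\eps$ and $C'$ does not depend on $\sigma$. Apply It\^o's formula to $(g+\eps\psi)(t_\eps-s,X^\eps_s)$ up to $s=t_\eps\wedge\tau$. Let $\eps\to0$, and then $\sigma\to0$ using \eqref{eq:occupation}. This gives
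\[
\limsup_{\eps\to0}\big|\E\,S_{s_0}\varphi(X^\eps_{t_\eps})-S_{t+s_0}\varphi(X_0)\big|\le2\|\varphi\|_\infty\limsup_{\eps\to0}\Prob(\tau\le T).
\]
As $s_0\to0$, we have $S_{s_0}\varphi\to\varphi$ uniformly on $\mathcal K$ and $S_{t+s_0}\varphi(X_0)\to S_t\varphi(X_0)$. So the same bound holds for $s_0=0$, with $4$ in place of $2$. Now use \eqref{eq:exit}.
\end{proof}

\subsection{From weak convergence to total variation}

\begin{lemma}\label{lem:smooth}
Let $C\le R\le\eps^{-1}$, and let $\varphi:TM\to[-1,1]$ be Borel. There is $\varphi_R\in C_c^\infty(TM)$, independent of $\eps$ and supported in $\{|v|\le CR\}$, with $\|\varphi_R\|_\infty\le C$ and $\|\varphi_R\|_{C^2}\le R^N$, such that for every initial law and every $t\ge R^{-4}$,
\[
\Big|\int(\varphi-\varphi_R)\,d\hat\rho_t\Big|\le\frac CR\Big(1+\sup_{s\le t}\E H^\eps(Q_s,P_s)\Big),\qquad
\Big|\int(\varphi-\varphi_R)\,d\eta_t\Big|\le\frac CR\Big(1+\sup_{s\le t}\E H(X_s)\Big).
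\]
\end{lemma}

\begin{proof}
\emph{Step 1: a flat estimate.} Let $s_0=R^{-4}$. Consider a process $(\zeta,\dot\zeta)$ in $\R^{2k}$ which solves $d\dot\zeta=b\,ds+\Sigma\,dW$ on $[t-s_0,t]$, with adapted coefficients such that
\begin{equation}\label{eq:flat}
|b|\le CR,\qquad|\Sigma_s-\Sigma_{s'}|\le CR|s-s'|,\qquad cI\le\Sigma\Sigma^\top\le CI .
\end{equation}
For $s\le s_0$, let $Y_s$ be the value at time $t$ that results if, from time $t-s$ on, $b$ is replaced by $0$ and $\Sigma$ by $\Sigma_{t-s}$. Given the past up to time $t-s/2$, both $Y_s$ and $Y_{s/2}$ are Gaussian. Divide the position by $s^{3/2}$ and the velocity by $s^{1/2}$. The two covariance matrices then become uniformly positive definite and differ by at most $CRs$. The two means differ by at most $CRs^{1/2}$ in expectation. Hence the laws of $Y_s$ and $Y_{s/2}$ are at total variation distance at most $CRs^{1/2}$.

As $s\to0$, $Y_s\to(\zeta_t,\dot\zeta_t)$ in probability. Summing over $s=2^{-j}s_0$ shows that the law of $(\zeta_t,\dot\zeta_t)$ is within $CRs_0^{1/2}=C/R$ of the law of $Y_{s_0}$. The latter is a mixture of Gaussians, and the gradient of its density has $L^1$ norm at most $Cs_0^{-3/2}=CR^6$. Consequently, mollifying a bounded function at scale $R^{-7}$ changes its expectation at time $t$ by at most $C/R$ times its supremum norm.

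\emph{Step 2: localisation.} Let $A$ be the event that $H^\eps< R$ throughout $[t-s_0,t]$. By \eqref{eq:max}, its complement is accounted for by the claimed bound. On $A$ we have $Q\in\cN$ and $|D\xi(Q)P|\le C\sqrt R$, so we may set $\varphi=0$ for larger velocities. Split $\varphi=\sum_i\varphi^i$ by a fixed partition of unity on $M$ subordinate to finitely many charts. Mollify each $\varphi^i$ at scale $R^{-7}$ in its chart, and let $\varphi_R$ be the sum.

In a chart, $\zeta=\xi(Q)$ has the coefficients
\[
b=D^2\xi[P,P]-D\xi(\nabla V^\eps+\gamma P),\qquad\Sigma=\sqrt{2\gamma\beta^{-1}}\,D\xi(Q).
\]
Since $D\xi(z)$ annihilates $N_zM$, we have $|D\xi\nabla U|\le C|y|^2\le CU$. Thus \eqref{eq:flat} holds while $H^\eps<R$.

Condition on the past at time $t-s_0$. On $A$, the point $\xi(Q)$ moves by at most $Cs_0\sqrt R$. If it starts at more than a fixed small distance from the support of the $i$-th partition function, then on $A$ both $\varphi^i$ and its mollification vanish at time $t$. Otherwise it stays in the chart until $H^\eps$ reaches $R$. From that moment on, put $b=0$ and freeze $\Sigma$. Step~1 applies to the modified process, which coincides with the original one on $A$. This proves the first bound. The second is proved in the same way, using Lemma~\ref{lem:average} and Proposition~\ref{prop:eff}(i).
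\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Well-posedness is Proposition~\ref{prop:eff}(i). Slow functions are stable under products and under $S_t$. Hence Proposition~\ref{prop:semigroup}, the Markov property and \eqref{eq:exit} give, by induction on the number of times, the convergence of the finite-dimensional distributions of $(z^\eps,v^\eps)$. Up to time $\tau_R$ this pair has drift and diffusion coefficients bounded uniformly in $\eps$, and it is within $C_R\eps$ of $\Xi(Q,P)$. Since $\Prob(\tau_R\le T)\le C_T/R$, tightness and convergence in law follow.

For fixed $R$, the functions $\varphi_R$ of Lemma~\ref{lem:smooth} form a precompact subset of $C_b(TM)$. So $\int\varphi_R\,d(\hat\rho_t-\eta_t)\to0$ uniformly in $\varphi$. The lemma gives $\limsup_{\eps\to0}\|\hat\rho_t-\eta_t\|_\TV\le C_t/R$ for all large $R$.
\end{proof}

\section{Error estimates}\label{s:error}

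In this section $\|\cdot\|_p$ is the norm of $L^p(\mu^\eps)$. For a bounded continuous function $\varphi$ on $TM$ let
\[
\err_t[\varphi]=S^\eps_t(\varphi\circ\Phi^\eps)-(S_t\varphi)\circ\Phi^\eps .
\]
This does not change when a constant is added to $\varphi$. By \eqref{eq:XiPhi},
\begin{equation}\label{eq:dual}
\Big|\int\varphi\,d(\hat\rho_t-\eta_t)\Big|\le\int|\err_t[\varphi]|\,d\rho_0+C\eps\|\varphi\|_{C^1}\big(1+\E H^\eps(Q_t,P_t)\big).
\end{equation}
Both the entropy and the $L^2$ norm of the density relative to $\mu^\eps$ decrease in time. Lemma~\ref{lem:gibbs} and Proposition~\ref{prop:eff}(i) therefore give
\begin{equation}\label{eq:moments}
\sup_{t\ge0}\big(\E H^\eps(Q_t,P_t)+\E H(X_t)\big)\le C\min\big\{1+\Ent(\rho_0|\mu^\eps),\ \|f_0\|_2\big\}.
\end{equation}

\subsection{Uniformity in time}

Suppose that $\int\varphi\,d\mu=0$. Proposition~\ref{prop:eff}(iv) and Lemma~\ref{lem:gibbs} give $\|(S_t\varphi)\circ\Phi^\eps\|_1\le C(e^{-\lambda t}+\eps)\|\varphi\|_\infty$. Moreover $\|S^\eps_t(\varphi\circ\Phi^\eps)\|_1$ is non-increasing in $t$. Hence, for every $\varphi$ and $T$,
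\begin{equation}\label{eq:longtime}
\sup_{t\ge T}\|\err_t[\varphi]\|_1\le\|\err_T[\varphi]\|_1+C(e^{-\lambda T}+\eps)\|\varphi\|_\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:error}(a)]
By Proposition~\ref{prop:semigroup} and Lemma~\ref{lem:gibbs}, $\|\err_t[\varphi]\|_1\to0$ uniformly on bounded time intervals. By \eqref{eq:longtime},
\begin{equation}\label{eq:errconv}
\lim_{\eps\to0}\ \sup_{t\ge0}\|\err_t[\varphi]\|_1=0 .
\end{equation}
The convergence is uniform on precompact subsets of $C_b(TM)$, in particular over the functions $\varphi_R$ for fixed $R$. For $r=\err_t[\varphi_R]$, which is bounded by $C$, and any $s>0$, the entropy inequality gives
\[
\int|r|\,d\rho_0\le s^{-1}\Big(m_0+\log\int e^{s|r|}d\mu^\eps\Big)\le s^{-1}m_0+e^{Cs}\|r\|_1 .
\]
Insert this in \eqref{eq:dual}, and use Lemma~\ref{lem:smooth} and \eqref{eq:moments}. Then let $\eps\to0$, $s\to\infty$ and $R\to\infty$, in this order.
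\end{proof}

\subsection{Derivative bounds}

We use the subelliptic estimate of H\"ormander and Kohn \cite{Ho,Ko} in the following uniform form; see \cite[Chapter 5]{BB}. Let $Y_0,\dots,Y_r$ be smooth real vector fields on the unit ball $B\subset\R^D$ such that
\[
\sum_{i}(Y_i\cdot\zeta)^2+\sum_{i,j}([Y_i,Y_j]\cdot\zeta)^2\ge c_0|\zeta|^2\qquad\text{for all }\zeta\in\R^D .
\]
There is an integer $m'=m'(D)$ such that every $L^2$ solution of $(Y_0+\sum_{i\ge1}Y_i^2)g=f$ satisfies
\begin{equation}\label{eq:kohn}
\|g\|_{C^4(B/2)}\le C\big(\|g\|_{L^2(B)}+\|f\|_{C^{m'}(B)}\big),
\end{equation}
where $C$ depends only on $D$, $r$, $c_0$ and the $C^{m'}$ norms of the vector fields.

Fix a finite atlas of $\cE$ in which $v$ is the coordinate velocity and $a$ is expressed in a smooth orthonormal frame. Balls and derivatives below refer to this atlas. Put $w=1+|v|+|a|+\dist(z,\Gamma)^{-1}$, omitting the last term if $\Gamma=\emptyset$. Suppose that $U$ is analytic near $M$ or that $\Gamma=\emptyset$. Then each derivative of each coefficient of $L$ and $\cB_\ell$ is bounded by a constant times a power of $w$. In the analytic case this follows from Proposition~\ref{prop:analytic}(ii).

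\begin{lemma}\label{lem:interior}
Under these hypotheses, let $(t_0,X_0)\in\R\times\cE'$ and $0<r\le c/w(X_0)$. Suppose that $(\partial_t-L)g=f$ on the ball $B_r$ of radius $r$ around $(t_0,X_0)$. Then the derivatives of $g$ of order at most four at $(t_0,X_0)$ are bounded by $Cr^{-N}(\|g\|_{L^2(B_r)}+\|f\|_{C^N(B_r)})$.
\end{lemma}

\begin{proof}
In a chart, with $\upsilon=(v,a)$, we have $L=v\cdot\nabla_z+b\cdot\nabla_\upsilon+\sum_i(\Sigma_i(z)\cdot\nabla_\upsilon)^2$. The $\Sigma_i$ are smooth, with bounded derivatives, and span the $\upsilon$-directions uniformly. Also $\|b\|_{C^{m'}(B_r)}\le Cr^{-N'}$ for some $N'$. Put $\varrho=r^{N'+1}$ and substitute
\[
t=t_0+\varrho^2t',\qquad z=z_0-\varrho^2t'v_0+\varrho^3z',\qquad\upsilon=\upsilon_0+\varrho\upsilon' .
\]
Up to a constant factor in $\varrho$, the unit ball in the new variables is mapped into $B_r$. The operator $\varrho^2(L-\partial_t)$ becomes
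\[
-\partial_{t'}+v'\cdot\nabla_{z'}+\varrho\,b\cdot\nabla_{\upsilon'}+\sum_i(\Sigma_i\cdot\nabla_{\upsilon'})^2 .
\]
Its coefficients are uniformly bounded in $C^{m'}$. The fields $\Sigma_i\cdot\nabla_{\upsilon'}$, their brackets with the first-order part, and the first-order part itself span the $\upsilon'$-, $z'$- and $t'$-directions, uniformly. Apply \eqref{eq:kohn} and scale back, which costs a power of $\varrho$.
\end{proof}

\subsection{Rates of convergence}

If $G_t$ is smooth on $[0,\infty)\times\R^{2d}$ and supported in a fixed compact set, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|S^\eps_tG_0-G_t\|_p\le\int_0^t\|(L^\eps-\partial_s)G_s\|_p\,ds .
\end{equation}
We again use the cut-off $\chi$ from the proof of Proposition~\ref{prop:eff}, and we omit composition with $\Phi^\eps$ from the notation.

\begin{proof}[Proof of Theorem~\ref{thm:error}(b)]
Let $\|\varphi\|_{C^2}\le1$ and $\eps\le\delta\le c$. Choose a smooth $\chi^\delta:M\to[0,1]$ that vanishes within distance $\delta$ of $\Gamma$, equals $1$ beyond distance $2\delta$, and satisfies $|\nabla\chi^\delta|\le C/\delta$. Put
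\[
g_t=S_{t+\delta}\varphi,\qquad \zeta=\chi^\delta(z)\chi(\delta H^\eps),\qquad G_t=\zeta\,(g_t+\eps\psi_t).
\]
The support of $\zeta$ lies in $\cN\times\R^d$, and on it $w\le C/\delta$. By Lemma~\ref{lem:interior} with $r=c\delta$, the derivatives of $g$ up to order four are bounded there by $C\delta^{-N}$. So $\psi$ and its derivatives up to order two are bounded by $C\delta^{-N}\sigma^{-3}$.

Each summand of $r_\sigma$ is at most $\sigma$ where $|\ell\cdot\omega|\ge\sqrt\sigma$. Proposition~\ref{prop:analytic}(iii) therefore gives $\int_Mr_\sigma\,dz\le C\sigma^c$. By \eqref{eq:residual} and Lemma~\ref{lem:gibbs},
\[
\|\zeta\,(L^\eps-\partial_t)(g+\eps\psi)\|_1\le C\delta^{-N}(\sigma^c+\eps\sigma^{-3}).
\]
Take $\sigma=\eps^{1/4}$, and let $\delta$ be a power of $\eps$ with exponent so small that the right-hand side is at most $C\delta$. Then also $\eps|\psi|\le C\delta$ on the support of $\zeta$.

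Two kinds of terms contain derivatives of $\zeta$. The first is $(g+\eps\psi)\chi(\delta H^\eps)\,\dot z\cdot\nabla\chi^\delta$. It is bounded by $C|p|/\delta$ and is supported within distance $2\delta$ of $\Gamma$. By Proposition~\ref{prop:analytic}(i), its $L^1$ norm is at most $C\delta$. The terms containing derivatives of $\chi(\delta H^\eps)$ are bounded by $C\delta^{-N}$. They are supported in $\{H^\eps\ge1/\delta\}$, a set of measure at most $Ce^{-c/\delta}$. Altogether $\|(L^\eps-\partial_t)G_t\|_1\le C\delta$.

Next, $|L\varphi|\le C(1+H)$ gives $\|S_{t+\delta}\varphi-S_t\varphi\|_{L^1(\mu)}\le C\delta$. With Lemma~\ref{lem:gibbs} and $\mu^\eps(\zeta\ne1)\le C\delta$, this yields $\|G_t-S_t\varphi\|_1\le C\delta$ for all $t\geq0$. Now \eqref{eq:duhamel} gives $\|\err_t[\varphi]\|_1\le C(1+t)\delta$. Using \eqref{eq:longtime} with $T=\delta^{-1/2}$, and the boundedness of $\err_t[\varphi]$, we conclude that
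\[
\sup_{t\ge0}\|\err_t[\varphi]\|_2\le C\delta^{1/4}\|\varphi\|_{C^2}\qquad\text{for all }\varphi\in C^2_b(TM).
\]
Apply this to $\varphi_R$. By \eqref{eq:dual}, \eqref{eq:moments} and Lemma~\ref{lem:smooth},
\[
\|\hat\rho_t-\eta_t\|_\TV\le C\big(R^{-1}+R^N\delta^{1/4}\big)\|f_0\|_2\qquad\text{for }t\ge R^{-4}.
\]
The choice $R=\eps^{-\theta}$, with $\theta>0$ small, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}(c)]
Constants may now depend on $\varphi$. Assume that $\int\varphi\,d\mu=0$, and let $g_t=S_t\varphi$. By compactness, the non-persistent $|\ell\cdot\omega|$ are bounded below. We may therefore take $\sigma=0$, which removes the first sum in \eqref{eq:residual}.

Extend $g$ to $t<0$ by $\sum_{j\le J}t^jL^j\varphi/j!$. The extension is continuous and solves
\[
(\partial_t-L)g=-1_{\{t<0\}}\,t^JL^{J+1}\varphi/J! .
\]
The right-hand side is $C^{J-1}$ with polynomially bounded derivatives. For large $J$, Lemma~\ref{lem:interior} with $r=c/w$ bounds the derivatives of $g$ up to order four by $Cw^N$ for $0\le t\le2$. For $t\ge2$, Proposition~\ref{prop:eff}(iv) and the boundedness of $g$ give $\|g\|_{L^2(B_r)}\le C\min\{1,e^{-\lambda t+Cw^2}\}$. Hence, for every $\alpha\in(0,1)$ and all $t\ge0$, these derivatives are bounded by $Cw^Ne^{-\alpha\lambda t+C\alpha w^2}$.

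Put $G_t=\chi(\eps H^\eps)(g_t+\eps\psi_t)$. Where the derivatives of the cut-off do not vanish, we have $1\le\eps H^\eps\le C\eps w^2$. Together with \eqref{eq:residual}, this gives
\[
|(L^\eps-\partial_t)G_t|\le C\eps\,w^Ne^{-\alpha\lambda t+C\alpha w^2}.
\]
For small $\alpha$, Lemma~\ref{lem:gibbs} shows that $\|(L^\eps-\partial_t)G_t\|_2\le C\eps e^{-\alpha\lambda t}$. In the same way $\|G_t-g_t\|_2\le C\eps$. By \eqref{eq:duhamel}, $\sup_t\|\err_t[\varphi]\|_2\le C\eps$. The claim follows from \eqref{eq:dual} and \eqref{eq:moments}.
\end{proof}

\section{Closures on the reduced phase space}\label{s:closure}

The number $\cG$ vanishes if and only if all $\nabla\omega_j$ vanish on $M\setminus\Gamma$. This set is dense and $M$ is connected, so an equivalent condition is that the characteristic polynomial of $\Omega$ is constant. In that case $\nabla F=\nabla V$, and the first two lines of \eqref{eq:eff} reduce to \eqref{eq:fixman}. This proves the first statement of Theorem~\ref{thm:closure}. From now on $\cG>0$.

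Regard $z$ and $v$ as $\R^d$-valued functions on $\cE$. By Proposition~\ref{prop:eff}(iii),
\begin{equation}\label{eq:Lv}
Lz=v,\qquad Lv=\II(v,v)-\nabla F-\gamma v-\phi,\qquad L^*v=-\II(v,v)+\nabla F-\gamma v+\phi,
\end{equation}
where
\[
\phi=\sum_j(E_j-n_j\beta^{-1})\nabla\log\omega_j .
\]
Under $\mu$ and given $(z,v)$, the $E_j$ are independent, with mean $n_j\beta^{-1}$ and variance $n_j\beta^{-2}$. Thus $\E_\mu[\phi\,|\,z,v]=0$ and $\|\phi\|^2_{L^2(\mu)}=\beta^{-2}\cG$.

\begin{proof}[Proof of Theorem~\ref{thm:closure}(a)]
Let $\mathsf C^\eps$ be the conditional expectation given $(q,B^\eps(q)p)$ under $\mu^\eps$. It integrates out the component of the Gaussian vector $p$ in the $n$-dimensional space $\mathcal W^\eps=\ker B^\eps(q)$. For $\varphi\in C^\infty(M)$ with $|\varphi|\le\frac12$ and $t>0$, put
\[
g^\eps=S^\eps_t(\varphi\circ\xi),\qquad r^\eps=g^\eps-\mathsf C^\eps g^\eps,\qquad\rho_0=(1+r^\eps)\mu^\eps .
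\]
Then $\rho_0\le2\mu^\eps$ is a probability measure, and $(q,B^\eps p)$ has the same law under $\rho_0$ as under $\mu^\eps$. The two expectations of $\varphi(\xi(Q_t))$ differ by $\int r^\eps g^\eps d\mu^\eps=\|r^\eps\|_2^2$. So it suffices to exclude that $\|r^\eps\|_2\to0$ for all $\varphi$ and $t$. Suppose that this happens.

Using $\Phi^\eps$, regard $\mathcal W^\eps$ as a function of $(z,x)$, and set it equal to $N_zM$ where it is undefined. Under $\mu$, the vector $p=v+u$ is Gaussian with covariance $\beta^{-1}I$ and independent of $(z,x)$. So the same integration defines an orthogonal projection $\mathsf C^\eps$ in $L^2(\mu)$. The set
\[
\mathcal V=\{g\in L^2(\mu):\|g-\mathsf C^\eps g\|_{L^2(\mu)}\to0\}
\]
is a closed subspace. By \eqref{eq:XiPhi}, \eqref{eq:errconv} and Lemma~\ref{lem:gibbs}, it contains $S_t\varphi$ for all $\varphi\in C^\infty(M)$ and $t>0$. Differentiating twice in $t$ and letting $t\to0$, we see that it contains the components of $Lz=v$ and of $Lv$.

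The squared norm $\|v-\mathsf C^\eps v\|^2$ equals $\beta^{-1}$ times the $\mu$-average of the squared Frobenius norm of $\sT_z$ restricted to $\mathcal W^\eps$. Hence $\mathcal W^\eps\to N_zM$ in measure. The function $Lv$ is a quadratic polynomial in $p$ with square-integrable coefficients, so $\mathsf C^\eps Lv\to\E_\mu[Lv\,|\,z,x,v]$. Since its components lie in $\mathcal V$, it follows that $Lv$ does not depend on $u$. By \eqref{eq:Lv}, this means that $\sum_j|\Pi_ju|^2\nabla\log\omega_j=0$ almost everywhere. Then $\cG=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(b)]
Let $\mathsf P=\E_\mu[\,\cdot\,|\,z,v]$ and $\hat S_t=\mathsf PS_t\mathsf P$. Theorem~\ref{thm:error}(a) with $\rho_0=\mu^\eps$, together with Lemma~\ref{lem:gibbs}, shows that $\Xi_\#\mu^\eps\to\hat\mu$ in total variation. Now take $\rho_0\propto(f\circ\Xi)\mu^\eps$ with $\int f\,d\hat\mu=1$. These laws have bounded entropy, and in total variation we have $\hat\rho_0\to f\hat\mu$ and $\Phi^\eps_\#\rho_0\to f\mu$. By Theorem~\ref{thm:error}(a), $\hat\rho_t\to(\hat S_t^*f)\hat\mu$ for all $t>0$.

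Suppose that semigroups $T^\eps_t$ as in the statement exist. Then $(f\hat\mu)T^\eps_t\to(\hat S^*_tf)\hat\mu$ in total variation. All these operators are contractions, so the convergence extends to every $f\in L^1(\hat\mu)$, and the semigroup property passes to the limit. Thus $\hat S_{2t}=\hat S_t^2$. On the other hand, \eqref{eq:Lv} gives
\[
\langle v,(\hat S_{2t}-\hat S_t^2)v\rangle=\big\langle(I-\mathsf P)S_t^*v,(I-\mathsf P)S_tv\big\rangle=-t^2\|\phi\|^2+o(t^2)=-t^2\beta^{-2}\cG+o(t^2)
\]
as $t\to0$. This is non-zero for small $t$, a contradiction.
\end{proof}

\section{The overdamped limit}\label{s:od}

In this section the constants do not depend on $\gamma$. Note that \eqref{eq:XiPhi} and Lemma~\ref{lem:gibbs} do not involve $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:od}]
We first extend functions from $M$ to $\R^d$. For $h\in C^\infty(M)$, let $A(z)$ be the symmetric endomorphism of $N_zM$ that solves $KA+AK=-\frac12\nabla_{\nabla h}K$. Let $\tilde h(z+y)$ be $h(z)+y\cdot A(z)y$, multiplied by a fixed cut-off that equals $1$ near $M$ and is supported in $\cN$. By \eqref{eq:taylor},
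\[
\nabla U\cdot\nabla\tilde h=\tfrac12y\cdot(\nabla_{\nabla h}K)y+y\cdot(KA+AK)y+O(|y|^3)=O(|y|^3).
\]
Multiplying the equation for $A$ by $K^{-1}$ and taking the trace gives $2\tr A=-\nabla h\cdot\nabla\log\det\Omega$. On $M$ we have $\Delta\tilde h=\Delta_Mh+2\tr A$, and therefore $\beta^{-1}\Delta\tilde h-\nabla V\cdot\nabla\tilde h=\cL h$. It follows that
\[
\mathcal D[h]:=(\beta^{-1}\Delta-\nabla V^\eps\cdot\nabla)\tilde h-\widetilde{\cL h}
\]
is supported in $\cN$ and bounded by $C\|h\|_{C^4}(|y|+\eps^{-2}|y|^3)$. By Lemma~\ref{lem:gibbs},
\begin{equation}\label{eq:lift}
\|\mathcal D[h]\|_2+\|\tilde h-h\circ\xi\|_2\le C\eps\|h\|_{C^4}.
\end{equation}

We may assume that $\int h\,d\nu=0$. Then $h_s=e^{s\cL}h$ decays exponentially in every $C^r(M)$. The function $G_s=\tilde h_s+\gamma^{-1}p\cdot\nabla\tilde h_s$ satisfies
\begin{equation}\label{eq:odres}
(\gamma L^\eps-\partial_s)G_s=\mathcal D[h_s]-\gamma^{-1}p\cdot\nabla\widetilde{\cL h_s}+(p\otimes p-\beta^{-1}I):D^2\tilde h_s .
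\end{equation}
Let $f_t$ be the density of $\mathrm{law}(Q_t,P_t)$ with respect to $\mu^\eps$, and let $\bar f_t$ be its Gaussian average over $p$. The standard $L^2$ dissipation inequality for \eqref{eq:L} and the Gaussian Poincar\'e inequality give
\[
\|f_t\|_2\le\|f_0\|_2,\qquad\int_0^\infty\|f_{\gamma s}-\bar f_{\gamma s}\|_2^2\,ds\le\frac{\|f_0\|_2^2}{2\gamma^2}.
\]
By It\^o's formula,
\[
\langle f_{\gamma t},G_0\rangle-\langle f_0,G_t\rangle=\int_0^t\big\langle f_{\gamma s},((\gamma L^\eps-\partial_s)G)_{t-s}\big\rangle\,ds .
\]
The first two terms of \eqref{eq:odres} contribute at most $C_h(\eps+\gamma^{-1})\|f_0\|_2$. The third has zero average over $p$, so it pairs only with $f_{\gamma s}-\bar f_{\gamma s}$. By the Cauchy--Schwarz inequality in time, it contributes at most $C_h\gamma^{-1}\|f_0\|_2$. Finally, \eqref{eq:lift} gives $\|G_s-h_s\circ\xi\|_2\le C_h(\eps+\gamma^{-1})$ for all $s$.
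\end{proof}

\section{Discussion}\label{s:disc}

\emph{When the Fixman closure is a good approximation.} The equation for $(z,v)$ in \eqref{eq:eff} differs from \eqref{eq:fixman} by the force $-\phi$. Start both in equilibrium. By Girsanov's theorem, the relative entropy of the path law of $(z,v)$ on $[0,T]$ with respect to that of \eqref{eq:fixman} is at most
\[
\frac{\beta T}{4\gamma}\|\phi\|^2_{L^2(\mu)}=\frac{T\,\cG}{4\beta\gamma}.
\]
The closure is thus accurate on $[0,T]$ when this number is small. Making the potential stiffer does not help, since $\cG$ is unchanged when $U$ is multiplied by a constant.

\emph{Consequences for modelling.} The Fixman correction restores the correct equilibrium law $\nu$, but at finite friction it does not restore the dynamics unless $\cG=0$. In the absence of persistent resonances, a correct model needs only one further scalar equation \eqref{eq:energies} for each distinct frequency that varies along $M$. None of its coefficients is stiff.

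\emph{Limitations.} We have assumed that $M$ is compact and that the friction is scalar. The constants are not uniform in the dimension, and the exponent $\theta$ in Theorem~\ref{thm:error}(b) is not explicit. We make no claim for initial points over $\Gamma$, nor for smooth non-analytic potentials that violate Assumption~\ref{ass:S}. A natural next problem is to let the number of vibrations grow as $\eps\to0$. The frequencies then become dense, and the corrector of Section~\ref{s:conv} no longer gives a uniform estimate.

\appendix
\section{Spectral properties of analytic potentials}\label{app}

\begin{prop}\label{prop:analytic}
Let Assumption~\ref{ass:U} hold, and let $U$ be real-analytic near $M$. Then Assumption~\ref{ass:S} holds with a set $\Gamma$ that has the following properties.
\begin{enumerate}[(i)]
\item $\vol\{z:\dist(z,\Gamma)\le\delta\}\le C\delta^2$ for all $\delta>0$.
\item For each $r$ there are $C_r,N_r$ such that the derivatives of $\omega_j$ and $\Pi_j$ of order at most $r$ are bounded by $C_r(1+\dist(z,\Gamma)^{-1})^{N_r}$.
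\item There is $c>0$ such that the set on which $|\ell\cdot\omega|\le s$ for some non-persistent $\ell$ with $|\ell|_1\le3$ has volume at most $Cs^c$.
\end{enumerate}
\end{prop}

\begin{proof}
By the implicit function theorem applied to $n$ suitable components of $\nabla U$, the manifold $M$ is analytic. Hence $\Omega$ is analytic. Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues, counted with multiplicity, and let $m$ be the largest number of distinct eigenvalues at a point of $M$. The generalised discriminant
\[
\Delta_1=\sum_{|I|=m}\ \prod_{i<j,\ i,j\in I}(\lambda_i-\lambda_j)^2
\]
is analytic and not identically zero. We use the following theorem of Parusi\'nski and Rond \cite[Theorems 2.9 and 4.2]{PR}. If the generalised discriminant of a real symmetric analytic matrix is, in some analytic coordinates centred at a point, a monomial times a non-vanishing function, then near that point the matrix is diagonalised by an analytic orthogonal matrix. For the facts on subanalytic sets used below, see \cite{BM,DM}.

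The order of vanishing of $\Delta_1$ is bounded on $M$, and the sets on which it is at least $r$ are analytic. Choose a finite subanalytic stratification of $M$ into analytic submanifolds that is compatible with these sets. Let $\Gamma$ be the union of the strata of dimension at most $k-2$. It is closed and satisfies $\mathcal H^{k-1}(\Gamma)=0$.

Consider a point outside $\Gamma$. Either $\Delta_1\neq0$ there, or the point lies on a hypersurface $\{s=0\}$ along which $\Delta_1$ vanishes to a constant order $r$. In the second case $\Delta_1$ is $s^r$ times a non-vanishing analytic function. In both cases the theorem applies. Grouping identical eigenvalues gives analytic $\omega_j$ and $\Pi_j$. Each $\ell\cdot\omega$ is analytic, so it is either identically zero or almost everywhere non-zero. This proves Assumption~\ref{ass:S}.

(i) By the uniformisation theorem \cite[Theorem 0.1]{BM}, $\Gamma$ is the image under an analytic map of a compact manifold of dimension at most $k-2$. It can therefore be covered by $C\delta^{2-k}$ balls of radius $\delta$.

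(ii) Regard the $\Pi_j$ as $d\times d$ matrices, and let $\nabla$ be the tangential gradient. The function
\[
f_r=\sum_j\sum_{l\le r}\big(|\nabla^l\omega_j|^2+|\nabla^l\Pi_j|^2\big)
\]
is well defined and continuous on $M\setminus\Gamma$. On the dense set $\{\Delta_1\ne0\}$ it can be computed from the ordered eigenvalues and their spectral projections, so it is globally subanalytic there. The same is then true of its continuous extension to $M\setminus\Gamma$. Hence $\delta\mapsto\max\{f_r(z):\dist(z,\Gamma)\ge\delta\}$ is a finite globally subanalytic function. Such a function grows at most like a power of $1/\delta$ as $\delta\to0$.

(iii) The polynomial $\prod_{\ell\in\mathbb Z^n,\,|\ell|_1\le3}(X-\ell\cdot\lambda)$ is symmetric in the $\lambda_i$, so its coefficients are analytic on $M$. Let $\Delta_2$ be the lowest coefficient that is not identically zero. Locally on $M\setminus\Gamma$ it equals, up to sign, the product of those $\ell\cdot\lambda$ that do not vanish identically. Each non-persistent $\ell\cdot\omega$ is one of these factors, and all factors are bounded. Thus $|\Delta_2|\le C|\ell\cdot\omega|$. Finally, a non-zero analytic function on a compact connected manifold satisfies $\vol\{|\Delta_2|\le s\}\le Cs^c$ for some $c>0$.
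\end{proof}

\end{document}
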